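\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Exceptional sequences and lifts of Serre functors]
{Exceptional sequences and lifts of Serre functors to products of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ten}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
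\newcommand{\gL}{\Lambda}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\theenumii}{\roman{enumii}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ladkani proved that the shifted Serre functor of a triangular algebra lifts
to a product of reflection functors over the trivial extension. We determine
all such factorizations for an arbitrary finite dimensional algebra: they
correspond bijectively to the full exceptional sequences. This follows from a
necessary and sufficient criterion which applies to every bimodule.

We also show that, for a connected algebra over an algebraically closed
field, only powers of the shifted Serre functor can have such a lift, and
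that the exponent is determined by the number of factors.
\end{abstract}

\maketitle

\section{Introduction}

Once an identity between matrices has been promoted to an isomorphism of
functors, one may ask for which categories this can be done, and in how many
ways. We study these questions for the expression of a Coxeter transformation
as a product of reflections, which was categorified by Ladkani~\cite{L}.

\subsection{Lifts to a trivial extension}

Fix a field $k$ and write $D=\Hom_k(-,k)$. Unless stated otherwise, modules
are right modules and tensor products are derived. We write $\cD(R,S)$ for the
derived category of $R$-$S$-bimodules and $\Hom^*$ for the sum of the morphism
spaces in all degrees.

Let $A$ be a finite dimensional algebra with $n$ simple modules, let $N$ be a
finite dimensional $A$-bimodule, and let $\gL=A\ltimes N$ be the trivial
extension. The inclusion $A\to\gL$ and the projection $\pi:\gL\to A$ give
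functors
\[
F=-\ten_A\gL:\per A\to\per\gL,\qquad Q=-\ten_\gL A:\per\gL\to\per A
\]
with $QF\simeq\mathrm{id}$, and a restriction functor
$\pi^*:\cD(A)\to\cD(\gL)$. For $X\in\per\gL$ put $X^\vee=\RHom_\gL(X,\gL)$.
The \emph{reflection functor} of $X$ is
\[
R_X=-\ten_\gL C_X,\qquad C_X=\Cone(X^\vee\ten_k X\to\gL).
\]
It acts on $K_0(\per\gL)$ by $v\mapsto v-\chi(X,v)[X]$, where $\chi$ is the
Euler form. For a sequence $\bX=(X_1,\dots,X_m)$ we set
\[
R_\bX=R_{X_m}\cdots R_{X_1}=-\ten_\gL W_\bX,\qquad
W_\bX=C_{X_1}\ten_\gL\dots\ten_\gL C_{X_m}.
\]
The bimodule $W_\bX$ comes with a canonical morphism $\eta:\gL\to W_\bX$.

The main theorem of~\cite{L} assumes that $A$ and $M=DN$ are
\emph{triangular}. This means that $1$ is a sum of orthogonal idempotents
$e_1,\dots,e_n$ with $e_iAe_i=k$ and $e_jAe_i=0=e_iNe_j$ for $i<j$. The
theorem gives, for $X_i=e_i\gL$, isomorphisms of functors
\begin{align}
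Q\circ R_\bX&\simeq(-\ten_A N[1])\circ Q,\label{e:first}\\
R_\bX\circ\pi^*&\simeq\pi^*\circ(-\ten_A N[1]).\label{e:second}
\end{align}

We call $R_\bX$ a \emph{lift} if \eqref{e:first} holds. We call it a
\emph{strict lift} if there is an isomorphism $W_\bX\ten_\gL A\simeq N[1]$ in
$\cD(\gL,A)$ which carries $\eta\ten A$ to the class of the extension
$0\to N\to\gL\to A\to 0$.

\subsection{Classification}

A sequence $\bE=(E_1,\dots,E_m)$ in $\per A$ is \emph{exceptional} if
$\End^*(E_i)=k$ and $\Hom^*(E_i,E_j)=0$ for $i<j$. It is \emph{full} if
moreover it generates $\per A$ as a thick subcategory. This order is opposite
to the usual one, but agrees with that of $e_1A,\dots,e_nA$ above. Reflection
functors are defined over $A$ as they are over $\gL$, and we call an arbitrary
sequence $\bE$ \emph{annihilating} if $R_\bE=0$.

Our first result puts no condition on the algebra, the bimodule, the objects
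or their number. The definitions above make sense for dg algebras, and we
state it in that generality.

\begin{theorem}\label{t:main}
Let $A$ be a dg algebra and $N$ a dg bimodule, both with finite dimensional
total cohomology, and let $\gL=A\ltimes N$. Let $X_1,\dots,X_m$ be nonzero
objects of $\per\gL$ and put $E_i=QX_i$. The following are equivalent.
\begin{enumerate}
\item $R_\bX$ is a strict lift.
\item These three conditions hold:
\begin{enumerate}
\item $X_i\simeq FE_i$ for all $i$;
\item $\Hom^*_A(E_j,E_i\ten_A N)=0$ for all $i<j$;
\item $\bE$ is annihilating.
\end{enumerate}
\item $W_\bX\simeq\Cone(\gL\ten_A\gL\to\gL)$ in $\cD(\gL,\gL)$, compatibly
with the morphisms from $\gL$.
\end{enumerate}
They imply \eqref{e:first} and \eqref{e:second}. Every full exceptional
sequence is annihilating. Conversely, if $N=DA$ or $N$ is invertible in
$\cD(A,A)$, then \textup{(ii)} and \textup{(iii)} imply that $\bE$ is a full
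exceptional sequence.
\end{theorem}

The theorem of~\cite{L} is the implication from (b) to \eqref{e:first} and
\eqref{e:second} for $E_i=e_iA$. Strictness cannot be omitted in general
(Example~\ref{x:strict}), but it is often automatic. Note that any algebra
section $\sigma:A\to\gL$ of $\pi$ presents $\gL$ as the trivial extension
$\sigma(A)\ltimes N$, and that \eqref{e:first} does not involve the section.

\begin{theorem}\label{t:auto}
Let $A$ be a finite dimensional algebra and $N$ a finite dimensional bimodule.
Assume that no nonzero bimodule summand of $N$ has finite projective dimension
as a left $\gL$-module. Then every lift $R_\bX$ is strict with respect to some
algebra section of $\pi$. The assumption holds if $N=DA$ or $N$ is invertible
in $\cD(A,A)$.
\end{theorem}

\subsection{Application to Serre functors}

Let $T=A\ltimes DA$ and $\nu=-\ten_A DA$. If $A$ has finite global dimension,
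then $\nu$ is the Serre functor of $\cD^b(A)$. The algebra $T$ is symmetric,
and an object $X\in\per T$ is called \emph{spherical} if
$\End^*(X)=k[\varepsilon]/(\varepsilon^2)$, concentrated in degree $0$.

\begin{cor}\label{c:Serre}
Let $A$ be any finite dimensional algebra, let $N=DA$, and let
$X_1,\dots,X_m$ be nonzero objects of $\per T$. The following are equivalent.
\begin{enumerate}
\item $Q\circ R_\bX\simeq\nu[1]\circ Q$.
\item $R_\bX\circ\pi^*\simeq\pi^*\circ\nu[1]$.
\item The single object $QR_\bX(T)$ is isomorphic to $DA[1]$.
\item There is a full exceptional sequence $(E_1,\dots,E_m)$ in $\per A$ with
$X_i\simeq E_i\ten_A T$ for all $i$.
\end{enumerate}
In this case $m=n$, all the $X_i$ are spherical, and $R_\bX$ is independent of
$\bX$ up to isomorphism.
\end{cor}

Thus $F$ and $Q$ are mutually inverse bijections, on isomorphism classes,
between the full exceptional sequences and the sequences whose reflection
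functors compose to a lift of $\nu[1]$. Moreover, the functor on $\per A$ need
not be prescribed in advance.

\begin{theorem}\label{t:powers}
Let $A$ be a connected finite dimensional algebra with $n$ simple modules over
an algebraically closed field. Let $X_1,\dots,X_m$, where $m\geq1$, be nonzero
objects of $\per T$. Suppose that $R_\bX$ descends to $A$, in the sense that
$W_\bX\ten_T A\simeq\Psi$ in $\cD(T,A)$ for some complex $\Psi$ of
$A$-bimodules. Then $A$ has finite global dimension, all the $X_i$ are
spherical, $n$ divides $m$, and
\[
\Psi\simeq(DA[1])^{\ten_A (m/n)}.
\]
In particular, a nonempty product of fewer than $2n$ reflection functors
descends to $A$ if and only if it comes from a full exceptional sequence.
\end{theorem}

There are algebras of finite global dimension for which no nonempty product
descends (Example~\ref{x:none}). This obstruction disappears if one may work
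over an algebra larger than the trivial extension.

\begin{prop}\label{p:large}
Let $A$ be a finite dimensional algebra over an algebraically closed field,
and let $N$ be a finite dimensional bimodule of finite projective dimension on
the left. Then there are a finite dimensional dg algebra $\widetilde\gL$, an
essentially surjective triangulated functor
$\widetilde Q:\per\widetilde\gL\to\cD^b(A)$ and a sequence $\bX$ in
$\per\widetilde\gL$ such that
$\widetilde Q\circ R_\bX\simeq(-\ten_AN[1])\circ\widetilde Q$.
\end{prop}

\subsection{On the proof}

A product of reflection functors is the twist along a single bimodule $X$ over
the directed algebra $B$ of the sequence. Strictness then says that
$X^\vee\ten_B(X\ten_\gL A)\simeq\gL$. The main step is to dualize this
isomorphism and deduce that $X$, together with its $B$-action, is induced from
$A$. Theorems~\ref{t:auto} and~\ref{t:powers} use in addition that reflection
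functors act trivially modulo perfect complexes. The number of factors is
obtained from a determinant over $\bZ[q^{\pm1}]$.

\subsection{Previous work}

The functors $R_X$ are the twists of Seidel and Thomas~\cite{ST}. Since
\cite{L} appeared, sufficient conditions for factorization have been obtained
for general spherical functors. Halpern-Leistner and
Shipman~\cite[Theorem~4.14]{HLS} factor the twist along a semiorthogonal
decomposition of the source which is compatible with the cotwist; see also
Kuznetsov and Perry~\cite[Appendix~A]{KP}. Segal~\cite{Seg} observed that the
trivial extension by an invertible bimodule gives a spherical functor.
Together these results account for the implication (d)$\Rightarrow$(a) of
Corollary~\ref{c:Serre}, which we do not claim as new.

Barbacovi~\cite{Ba} writes any composition of spherical twists as a single
twist whose source is a new, glued category. Lemma~\ref{l:bar}(a) is a form of
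his construction, which for objects goes back to Seidel's directed
categories~\cite{Se1}. What is new here is the converse direction: every
factorization comes from the \emph{given} category $\per A$. A related
question is studied by Nordskova and Van den Bergh~\cite{NV}, who use free
groups of spherical twists on K3 surfaces to analyze full exceptional
collections on certain Fano threefolds.

In the proof of Theorem~\ref{t:powers}, the use of the stable category is
suggested by Happel's work~\cite{H1}. Gradings on rigid objects and the
$q$-deformed Euler form are familiar from \cite{KS,Se2}.

\section{Proofs of the theorems}

\subsection{Products of reflection functors}\label{s:products}

Let $\gL$ be a dg algebra with finite dimensional cohomology. Recall that a dg
algebra is \emph{smooth} if it is perfect as a bimodule. Over a smooth dg
algebra, every module with finite dimensional cohomology is perfect.

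In Sections~\ref{s:products}--\ref{s:main} we allow more general factors. Fix
smooth dg algebras $S_1,\dots,S_m$, let $X_i\in\cD(S_i,\gL)$ be perfect over
$\gL$, and put $C_{X_i}=\Cone(X_i^\vee\ten_{S_i}X_i\to\gL)$. The results of
the introduction concern the case $S_i=k$; the general case is used only in
Corollary~\ref{c:sod}. For $Z\in\per\gL$ the $S_i$-module $\RHom_\gL(X_i,Z)$
is perfect. Hence
\begin{equation}\label{e:cone}
\Cone(Z\to R_\bX Z)\in\thick(X_1,\dots,X_m).
\end{equation}
Define $K_\bX$ by the triangle $K_\bX\to\gL\xrightarrow{\eta}W_\bX\to K_\bX[1]$.

Represent $X_i$ by a semifree bimodule, and $X_i^\vee$ by a semifree bimodule
resolution of $\Hom_\gL(X_i,\gL)$. Put
\[
S=\prod_iS_i,\qquad I=\bigoplus_{i<j}X_i\ten_\gL X_j^\vee,\qquad
B=B_\bX=S\oplus I.
\]
The summand $X_i\ten_\gL X_j^\vee$ computes $\RHom_\gL(X_j,X_i)$. The
evaluation maps $X_i^\vee\ten_{S_i}X_i\to\gL$ make $B$ a dg algebra,
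$X=\bigoplus X_i$ a $B$-$\gL$-bimodule and $X^\vee=\bigoplus X_i^\vee$ a
$\gL$-$B$-bimodule. These two bimodules are dual to each other over $\gL$.

\begin{lemma}\label{l:bar}
\begin{enumerate}
\item The morphism $K_\bX\to\gL$ is isomorphic to the evaluation
$X^\vee\ten_BX\to\gL$.
\item Every left $B$-module with finite dimensional cohomology is perfect.
Hence $K_\bX\ten_\gL V$ is perfect for every left $\gL$-module $V$ with finite
dimensional cohomology.
\item If all the $S_i$ equal $k$, then $K_\bX$ is a perfect bimodule.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduced bar construction relative to $S$ computes $X^\vee\ten_BX$. Its
terms are
\begin{equation}\label{e:bar}
X^\vee\ten_SI^{\ten_Sr}\ten_SX[r]=\bigoplus_{i_0<\dots<i_r}
(X_{i_0}^\vee\ten_SX_{i_0})\ten_\gL\dots\ten_\gL
(X_{i_r}^\vee\ten_SX_{i_r})[r]
\end{equation}
for $0\leq r<m$. The bar differential is the signed sum of the evaluations of
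the bracketed factors. These terms, together with the augmentation to $\gL$,
are exactly the expansion of $C_{X_1}\ten_\gL\dots\ten_\gL C_{X_m}$. This
proves (a).

Let $V$ be a left $B$-module with finite dimensional cohomology. By the bar
resolution it is a finite iterated extension of shifts of the modules
$B\ten_SI^{\ten_Sr}\ten_SV$. By induction on $r$, the $S$-module
$I^{\ten_Sr}\ten_SV$ has finite dimensional cohomology and so is perfect.
This gives the first part of (b). The second follows from (a), since $X^\vee$
is perfect over $\gL$.

In the situation of (c), each summand in \eqref{e:bar} has the form
$X_i^\vee\ten_kV\ten_kX_j$, where $V$ has finite dimensional cohomology.
\end{proof}

\subsection{Annihilating sequences}

Let $A$ and $N$ be as in Theorem~\ref{t:main}, and let $\bE$ be a sequence
over $A$ as in Section~\ref{s:products}, with all $E_i\neq0$.

\begin{lemma}\label{l:semi}
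Suppose that $\Hom^*(E_i,E_j)=0$ for $i<j$. Then $\bE$ is annihilating if and
only if it generates $\per A$ and $R_{E_i}E_i=0$ for all $i$. When all the
$S_i$ equal $k$, this means that $\bE$ is a full exceptional sequence.
\end{lemma}

\begin{proof}
The functors $R_{E_l}$ with $l<i$ fix $E_i$. So if $R_{E_i}E_i=0$ for all $i$,
then $R_\bE$ kills $\thick(E_1,\dots,E_m)$. This proves sufficiency.

Suppose that $R_\bE=0$. Then $\bE$ generates $\per A$ by \eqref{e:cone}. The
object $Z=R_{E_i}E_i$ lies in $\thick(E_i)$. It is killed by
$R_{E_m}\cdots R_{E_{i+1}}$, so by \eqref{e:cone} it also lies in
$\thick(E_{i+1},\dots,E_m)$. Thus $\End(Z)=0$ and $Z=0$.

Finally, if $S_i=k$ then
\begin{equation}\label{e:self}
R_{E_i}E_i\simeq(\End^*(E_i)/k)\ten_kE_i[1],
\end{equation}
which vanishes exactly when $\End^*(E_i)=k$.
\end{proof}

\begin{prop}\label{p:exc}
Let all the $S_i$ equal $k$, and let $N$ be invertible or equal to $DA$. If
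$\bE$ is annihilating and $\Hom^*(E_j,E_i\ten_AN)=0$ for $i<j$, then $\bE$ is
a full exceptional sequence.
\end{prop}

\begin{proof}
We have $A\simeq K_\bE$, so $A$ is smooth by Lemma~\ref{l:bar}(c). Hence $DA$
is invertible and $\nu$ is a Serre functor of the Krull--Schmidt category
$\per A$. Consider the autoequivalence $\Theta=\nu^{-1}(-\ten_AN)$. By Serre
duality,
\begin{equation}\label{e:theta}
\Hom^*(\Theta E_i,E_j)=0\qquad\text{for }i<j.
\end{equation}
By Lemma~\ref{l:semi} it suffices to show that
$\thick(\Theta E_i)=\thick(E_i)$ for all $i$. We use induction on $i$.

For $l<i$, the induction hypothesis and \eqref{e:theta} give
$\Hom^*(E_l,E_i)=0$. Applying $\Theta$ and using the hypothesis again, we get
$\Hom^*(E_l,\Theta E_i)=0$. So $R_{E_l}$ fixes $\Theta E_i$, and the object
$Z=R_{E_i}\Theta E_i$ is killed by $R_{E_m}\cdots R_{E_{i+1}}$. By
\eqref{e:cone} and \eqref{e:theta}, the morphism $\Theta E_i\to Z$ is zero.
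Hence $\Theta E_i$ is a summand of $\Hom^*(E_i,\Theta E_i)\ten_kE_i$.

It follows that $\Theta$ maps the finite set of isomorphism classes of
indecomposable summands of $E_i$, taken up to shift, into itself. This map is
injective, hence bijective, and so $\thick(\Theta E_i)=\thick(E_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:main}

Every $\gL$-module $Z$ fits in a triangle
\begin{equation}\label{e:nak}
(Z\ten_\gL A)\ten_AN\to Z\to Z\ten_\gL A\to .
\end{equation}
Hence $Z\ten_\gL A=0$ implies $Z=0$, and $-\ten_\gL A$ detects isomorphisms.
The same holds for left modules. Note also that $R_\bX$ is a strict lift if
and only if there is an isomorphism
\begin{equation}\label{e:strict}
K_\bX\ten_\gL A\simeq\gL\qquad\text{in }\cD(\gL,A)
\end{equation}
compatible with the morphisms to $A$. We prove the equivalence of (a), (b) and
(c) for arbitrary smooth $S_i$, reading (i) in $\cD(S_i,\gL)$.

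\smallskip
(a)$\Rightarrow$(b). Put $B=B_\bX$ and $E=X\ten_\gL A\in\cD(B,A)$. By
Lemma~\ref{l:bar}, $E$ is perfect over $B$, and \eqref{e:strict} reads
$X^\vee\ten_BE\simeq\gL$. Dualizing over $\gL$ gives
\[
\RHom_{B^\op}(E,X)\simeq\RHom_{\gL^\op}(X^\vee\ten_BE,\gL)\simeq\gL
\qquad\text{in }\cD(A,\gL).
\]
Evaluation therefore yields a morphism in $\cD(B,\gL)$
\[
\alpha:E\ten_A\gL\simeq E\ten_A\RHom_{B^\op}(E,X)\longrightarrow X.
\]
Since $E$ is perfect over $B$, the morphism $\alpha\ten_\gL A$ identifies with
the evaluation $E\ten_A\RHom_{B^\op}(E,E)\to E$. This is surjective on
cohomology, as one sees by evaluating the identity of $E$. Its source is
isomorphic to $E\ten_A\gL\ten_\gL A=E$, which has finite dimensional
cohomology. So $\alpha\ten_\gL A$ is invertible, and by \eqref{e:nak} so is
$\alpha$. This proves (i).

Because $\alpha$ respects the action of $B$, the action map
\[
H^*(B)\to\End^*_\gL(X)\simeq\End^*_\gL(E\ten_A\gL)
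=\End^*_A(E)\oplus\Hom^*_A(E,E\ten_AN)
\]
takes values in the first summand. By the definition of $B$, its image
contains $\Hom^*_\gL(X_j,X_i)$ for all $i<j$. This proves (ii).

By (i) and (ii), $Q$ is bijective on $\Hom^*_\gL(X_j,X_i)$ for $i<j$. Thus the
homomorphism $B_\bX\to B_\bE$ induced by $\pi$ is a quasi-isomorphism, and
\[
K_\bE\simeq E^\vee\ten_BE\simeq A\ten_\gL K_\bX\ten_\gL A.
\]
By \eqref{e:strict}, the morphism $K_\bE\to A$ becomes the composition
$A\ten_\gL\gL\to A\ten_\gL A\to A$, which is invertible. This proves (iii).

\smallskip
(b)$\Rightarrow$(c). Take $X_i=E_i\ten_A\gL$ and $X_i^\vee=\gL\ten_AE_i^\vee$.
By (ii), the inclusion $B_\bE\to B_\bX$ is a quasi-isomorphism.
Lemma~\ref{l:bar}(a) and (iii) then give
\[
K_\bX\simeq\gL\ten_AK_\bE\ten_A\gL\simeq\gL\ten_A\gL,
\]
and the morphism to $\gL$ becomes the multiplication.

\smallskip
(c)$\Rightarrow$(a). Apply $-\ten_\gL A$ to get \eqref{e:strict}, and hence
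also \eqref{e:first}. Applying $A\ten_\gL-$ instead gives
$A\ten_\gL W_\bX\simeq N[1]$ in $\cD(A,\gL)$, hence \eqref{e:second}.

The last two assertions are Lemma~\ref{l:semi} and Proposition~\ref{p:exc}.
\qed

\smallskip
The general form of the proof gives a converse to the factorization
of~\cite{HLS} for the functor $F$.

\begin{cor}\label{c:sod}
Let $N=DA$ and let the $S_i$ be arbitrary smooth dg algebras. Then $R_\bX$ is
a strict lift if and only if $X_i\simeq E_i\ten_A\gL$ and $R_{E_i}E_i=0$ for
all $i$, and there is a semiorthogonal decomposition
$\per A=\langle\thick(E_m),\dots,\thick(E_1)\rangle$.
\end{cor}

\begin{proof}
Use $\Hom^*(E_j,E_i\ten_ADA)\simeq D\Hom^*(E_i,E_j)$ and Lemma~\ref{l:semi}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:auto}}\label{s:auto}

From now on all the $S_i$ equal $k$, and $A$ and $N$ are finite dimensional
and concentrated in degree $0$ unless stated otherwise. Put
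$Y=K_\bX\ten_\gL A$. By Lemma~\ref{l:bar}(b), $Y$ is perfect as a left
$\gL$-module.

\begin{lemma}\label{l:free}
Suppose that $Y$ is a bimodule in degree $0$ which is free, as a left
$\gL$-module, on an element $y$ mapping to $1\in A$. Then $ya=\sigma(a)y$
defines an algebra section $\sigma$ of $\pi$, and $R_\bX$ is a strict lift
with respect to $\sigma$.
\end{lemma}

\begin{proof}
We have $\sigma(ab)y=yab=\sigma(a)\sigma(b)y$, and mapping to $A$ gives
$\pi\sigma=\mathrm{id}$. If $A$ acts on $\gL$ through $\sigma$, then
$\lambda\mapsto\lambda y$ is an isomorphism as in \eqref{e:strict}.
\end{proof}

Assume \eqref{e:first}. Evaluating it on $\gL$ and its endomorphisms shows
that the cohomology of $W_\bX\ten_\gL A$ is the $\gL$-$A$-bimodule $N$, in
degree $-1$. So $Y$ is a bimodule, and there is an exact sequence
$0\to N\to Y\to A\to0$.

Choose $y\in Y$ mapping to $1$. The map $f:\gL\to Y$, $f(\lambda)=\lambda y$,
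induces the identity on $A$ and restricts to a left linear map $z:N\to N$. In
fact $z$ is a bimodule map: for $\mu\in N$ and $a\in A$,
\[
z(\mu a)-z(\mu)a=\mu(ay-ya)\in N\cdot N=0.
\]
By Fitting's lemma $N=N'\oplus N''$ as bimodules, with $z$ nilpotent on $N'$
and invertible on $N''$. The complex $\Cone(z)\simeq\Cone(f)$ is perfect over
$\gL$. Hence $z|_{N'}$ is both invertible and nilpotent in
$\cD^b(\gL^\op)/\per\gL^\op$. So $N'$ vanishes there, that is,
\begin{equation}\label{e:Nprime}
N'\text{ has finite projective dimension as a left $\gL$-module.}
\end{equation}
The assumption of the theorem gives $N'=0$. Then $f$ is bijective and
Lemma~\ref{l:free} applies.

It remains to check the assumption in the two stated cases. If $N=DA$, then
$\gL$ is self-injective, so a module of finite projective dimension is
projective. No nonzero projective module is annihilated by $DA$, whereas every
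summand of $N$ is.

For the other case, grade $\gL$ by giving $A$ \emph{weight} $0$ and $N$ weight
$1$. Then $G=A\ten_\gL A$ is a complex of $A$-bimodules with nonnegative
weights. For any $N$, the triangle \eqref{e:nak} with $Z=A$ shows that its
weight components are
\begin{equation}\label{e:G}
G_0=A,\qquad G_j\simeq G_{j-1}\ten_AN[1]\simeq(N[1])^{\ten_Aj}.
\end{equation}
In particular, the cohomology of $G_j$ lies in degrees $\leq-j$. Suppose that
$N$ is invertible and $V$ is a nonzero left $A$-module. Then all the summands
of $A\ten_\gL V=\bigoplus_jG_j\ten_AV$ are nonzero. This complex is therefore
unbounded, and $V$ has infinite projective dimension over $\gL$. \qed

\subsection{$K$-theoretic consequences}

For the particular functors used in~\cite{L}, a converse holds with no
assumption on $N$.

\begin{prop}
Let $A$ be basic, with a complete set $e_1,\dots,e_n$ of primitive orthogonal
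idempotents, and let $X_i=e_i\gL$. Then \eqref{e:first} holds if and only if
$A$ and $DN$ are triangular for this order.
\end{prop}

\begin{proof}
Sufficiency follows from Theorem~\ref{t:main}. Assume \eqref{e:first} and keep
the notation of Section~\ref{s:auto}. Replacing $y$ by $\sum e_jye_j$, we may
assume that it commutes with the $e_j$. The cone of $f:\gL e_j\to Ye_j$ is
then the cone of an endomorphism of $N'e_j$, which is perfect by
\eqref{e:Nprime}. Hence $[Ye_j]=[\gL e_j]$ in $K_0(\per\gL^\op)$.

Let $a_{ij}=\dim e_iAe_j$, and let $b$ be the upper unitriangular matrix with
$b_{ij}=\dim e_i\gL e_j$ for $i<j$. Since $b^{-1}=\sum_r(-1)^r(b-1)^r$,
formula \eqref{e:bar} gives $[Ye_j]=\sum_i(b^{-1}a)_{ij}[\gL e_i]$. So $a=b$,
which is the triangularity of $A$ and $DN$.
\end{proof}

\begin{rem}
The dg form of Theorem~\ref{t:main} realizes the matrix identity of
\cite[Proposition~1.1]{L} for \emph{every} square integer matrix, without the
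positivity conditions needed there. Take $A=k^n\oplus J$ with zero
differential and $J^2=0$, and take $N$ annihilated by $J$. The graded vector
spaces $e_iJe_j$ for $i<j$ and $e_iNe_j$ for $i\geq j$ may be chosen freely,
all the others being zero. Then $X_i=e_i\gL$ satisfy (b), and the Euler
characteristics of the spaces $e_i\gL e_j$ are arbitrary integers.
\end{rem}

\subsection{Proof of Corollary~\ref{c:Serre}}

Assume (d). Condition (ii) of Theorem~\ref{t:main} holds by Serre duality. So
that theorem gives (a), (b) and the independence of $R_\bX$ from $\bX$. The
classes $[E_i]$ form a basis of $K_0(\per A)$, whence $m=n$. Also
$\End^*(X_i)=\End^*(E_i)\ltimes D\End^*(E_i)=k\ltimes k$.

Clearly (a) implies (c). Assume (c). Then $Y$ is a bimodule of dimension
$2\dim A=\dim T$ which surjects onto $A$. As a left $T$-module it is perfect,
hence projective. Since $T\to A$ is a projective cover, $Y$ is free on an
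element $y$ mapping to $1$. By Lemma~\ref{l:free}, $R_\bX$ is strict for some
section $\sigma$. By Theorem~\ref{t:main}, the objects $E_i=QX_i$ form a full
exceptional sequence.

We must show that $\sigma$ can be replaced by the standard section. The
algebra $A$ is derived equivalent to $B_\bE$, whose reduced Hochschild complex
relative to $k^m$ is just $k^m$. By derived invariance~\cite{Ke},
$HH_1(A)=0$. Hence $HH^1(A,DA)\simeq DHH_1(A)=0$, and the derivation
$a\mapsto\sigma(a)-a$ is inner. This means that $\sigma(a)=uau^{-1}$ for some
$u\in1+DA$. Replacing $y$ by $u^{-1}y$ gives the standard section, and
Theorem~\ref{t:main} yields (d).

Finally, (b) gives $A\ten_TW_\bX\simeq DA[1]$ as bimodules, on evaluation at
$A$. This implies condition (c) for $A^\op$ and the sequence
$(X_m^\vee,\dots,X_1^\vee)$. So (d) holds for that sequence, and by duality
for $\bX$. \qed

\subsection{Proof of Theorem~\ref{t:powers}}

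We use the weight grading of $T$ and the following standard fact.

\begin{lemma}\label{l:grade}
Let $k$ be algebraically closed, and let $X$ be a bounded complex of finitely
generated projective $T$-modules with $\Hom(X,X[1])=0$. Then $X$ admits a
weight grading.
\end{lemma}

\begin{proof}
Grade each term $X^i$ and let $\cG=\prod_i\Aut_T(X^i)$. The gradings define an
action of the connected group $\cG\rtimes\Gm$ on the terms, and hence on the
scheme of differentials on them. The hypothesis says that the orbit map of
$\cG$ at the given differential $d$ is surjective on tangent spaces. So
$\cG d$ is open, and has the same dimension as $(\cG\rtimes\Gm)d$.

It follows that the stabilizer of $d$ surjects onto $\Gm$. A maximal torus of
the stabilizer then has a cocharacter lifting $t\mapsto t^r$ for some $r>0$.
This defines a $\frac1r\bZ$-grading on the complex $X$, compatible with the
grading of $T$. Rounding the weights down gives a $\bZ$-grading.
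\end{proof}

Write $W=W_\bX$ and $K=K_\bX$. Fix an isomorphism $u:W\ten_TA\to\Psi$ and put
$\zeta=u\circ(\eta\ten A):A\to\Psi$. The complex $\Psi$ has finite dimensional
cohomology. Let $\Psi\langle j\rangle$ denote $\Psi$ placed in weight $j$. In
$\cD(T,A)$, the morphism $\zeta$ is a finite sum of homogeneous components
$\zeta_j:A\to\Psi\langle j\rangle$. By adjunction, $\zeta_j$ corresponds to a
morphism $G_j\to\Psi$ in $\cD(A,A)$, with $G_j$ as in \eqref{e:G}. In
particular $\zeta_j=0$ for $j<0$.

In Steps 1--4 we work with left modules. Let $\cS=\cD^b(T^\op)/\per T^\op$,
which is the stable category of the self-injective algebra $T^\op$. We shall
use that $DA\ten_A-$ is fully faithful on $\per A^\op$.

\smallskip
\emph{Step 1: some $\zeta_c$ is invertible in $\cS$.}
As $DA$ is a faithful $A$-module, every $T$-linear map $A\to T$ lands in $DA$.
So no nonzero endomorphism of $A$ factors through a projective module, and
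\begin{equation}\label{e:stable}
\End_\cS(A)=\End_{T^\op}(A)=A^\op.
\end{equation}
The morphism $\zeta$ is invertible in $\cS$ by Lemma~\ref{l:bar}(b). The
endomorphisms $\zeta^{-1}\zeta_j$ commute with the right action of $A$, so
they lie in the center $Z(A)$. Their sum is $1$, and $Z(A)$ is local since $A$
is connected. Hence one of them, say $\zeta^{-1}\zeta_c$, is a unit.

\smallskip
\emph{Step 2: $\Psi\simeq G_c$.}
Complete $\zeta_c$ to a triangle $P\to A\to\Psi\langle c\rangle\to$ of graded
bimodules. The cohomology of $P$ has weights $0$ and $c$ only. By Step~1, $P$
is perfect over $T$. So $\overline P=A\ten_TP$ has finitely many nonzero
weight components, each perfect over $A$.

If $\overline P\neq0$ and $b$ is its highest weight, then the left-handed
version of \eqref{e:nak} gives $P_{b+1}\simeq DA\ten_A\overline P_b\neq0$.
Thus $b<c$. Consequently $A\ten_T\zeta_c$ induces isomorphisms
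\begin{equation}\label{e:lead}
G_j\xrightarrow{\ \sim\ }G_{j-c}\ten_A\Psi\qquad\text{for }j\geq c.
\end{equation}
In particular $\Psi\simeq G_c$. Moreover, $G_j=\overline P_j$ is perfect as a
left module for $j<c$.

\smallskip
\emph{Step 3: $c\geq1$ and $A$ has finite global dimension.}
Since $G_0,\dots,G_{c-1}$ are perfect, repeated use of the full faithfulness
of $DA\ten_A-$ shows that $\RHom_{A^\op}(G_c,G_c)$ has cohomology only in
degree $0$. For $j>c$ the cohomology of $G_{j-c}$ lies in negative degrees, so
\[
\Hom_{\cD(A,A)}(G_j,G_c)
=\Hom_{\cD(A,A)}\bigl(G_{j-c},\RHom_{A^\op}(G_c,G_c)\bigr)=0.
\]
Thus $\zeta_j=0$ for $j>c$. The restriction of
$A\ten_T\zeta:G\to G\ten_A\Psi$ to $\bigoplus_{j\geq c}G_j$ is therefore given
by a triangular matrix whose diagonal entries are the isomorphisms
\eqref{e:lead}. Only finitely many weights contribute to each cohomological
degree, so this restriction is invertible. Taking the fiber of $A\ten_T\zeta$,
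we obtain
\[
A\ten_TK\ten_TA\simeq G_0\oplus\dots\oplus G_{c-1}\qquad\text{in }\cD(A,A).
\]

If $c=0$, then $K=0$ by \eqref{e:nak}, so $X_1\to R_\bX X_1$ is invertible.
But this morphism factors through $X_1\to R_{X_1}X_1$, which is zero. This
contradicts $X_1\neq0$. Hence $c\geq1$. By Lemma~\ref{l:bar}(c), $A=G_0$ is
then a summand of a perfect bimodule, so $A$ has finite global dimension. In
particular $DA$ and $\Psi$ are invertible.

\smallskip
\emph{Step 4: $\Phi=W\ten_T-$ is an autoequivalence of $\cD^b(T^\op)$.}
The map $\Hom_{T^\op}(A,A[r])\to\Hom_\cS(A,A[r])$ is injective for every $r$:
use \eqref{e:stable} for $r=0$ and self-injectivity for $r>0$. The natural
transformation $\mathrm{id}\to\Phi$ becomes invertible in $\cS$. Hence $\Phi$
induces injections
\[
\Hom_{T^\op}(A,A[r])\to\Hom_{T^\op}(\Psi,\Psi[r]).
\]
These spaces have the same finite dimension. Indeed, by adjunction they are
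$\Hom_{A^\op}(G,A[r])$ and $\Hom_{A^\op}(G\ten_A\Psi,\Psi[r])$, where
$G\ten_A\Psi\simeq\Psi\ten_AG$ by \eqref{e:G} and $\Psi$ is invertible. So the
injections are bijective.

By Step~3, each of $A$ and $\Psi$ generates $\cD^b(A^\op)$ as a thick
subcategory. Since $A$ and $T$ have the same simple modules, each also
generates $\cD^b(T^\op)$. Thus $\Phi$ is fully faithful and essentially
surjective.

\smallskip
\emph{Step 5: the $X_i$ are spherical.}
By Step~4 the functor $C_{X_m}\ten_T-$ has a triangulated left inverse
$\Phi'$. Put $Z=X_m^\vee$ and $V=(\End^*(X_m)/k)[1]$. As in \eqref{e:self},
$C_{X_m}\ten_TZ\simeq Z\ten_kV$. Hence $Z\simeq\Phi'(Z)\ten_kV$, and by
iteration
\[
Z\simeq(\Phi')^r(Z)\ten_kV^{\ten r}\qquad\text{for all }r\geq1.
\]
The nonzero integer $\dim H^*(Z)$ is thus divisible by all powers of $\dim V$.
So $\dim V=1$ and $\dim\End^*(X_m)=2$.

As $T$ is symmetric, $\Hom(X_m,X_m[r])$ is dual to $\Hom(X_m,X_m[-r])$.
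Therefore $\End^*(X_m)$ lies in degree $0$, and $X_m$ can be graded by
Lemma~\ref{l:grade}. The symmetrizing form of $T$ pairs weights $w$ and $1-w$,
and so does the induced form on $\End(X_m)$. Hence $\End(X_m)$ has a basis
$1,\varepsilon$ with $\varepsilon$ of weight $1$, and $\varepsilon^2=0$.

The twist along a spherical object is an autoequivalence of $\per T$
(\cite{ST}; see \cite[\S3]{HKP} for degree $0$). So $C_{X_m}$ is an invertible
bimodule. We may cancel it and repeat the argument for $X_{m-1},\dots,X_1$.

\smallskip
\emph{Step 6: the number of factors.}
Grade all the $X_i$. Then $W$ is graded and $\eta$ has weight $0$. Since $W$
is invertible, the endomorphism ring of $W\ten_TA$ in $\cD(T,A)$ is the local
ring $Z(A)$. As in Step~1, some homogeneous component of $u$ is invertible,
and we replace $u$ by it. Now $\zeta$ is homogeneous. Steps~1 and~2, applied
to this choice, give an integer $c$ with
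\[
W\ten_TA\simeq\Psi\langle c\rangle\ \text{ as graded bimodules},\qquad
\Psi\simeq(DA[1])^{\ten_Ac}.
\]

The functor $Q$ identifies the Grothendieck group of graded perfect right
$T$-modules with $K_0(\per A)[q^{\pm1}]$, where $q$ raises weights by one. On
this free $\bZ[q^{\pm1}]$-module of rank $n$, the functor $R_\bX$ acts as
$q^c$ times an invertible integer matrix. Its determinant is $\pm q^{cn}$.

On the other hand, $R_{X_i}$ acts by $v\mapsto v-\chi_q(X_i,v)[X_i]$, where
\[
\chi_q(X,X')=\sum_{r,w}(-1)^rq^w\dim\Hom(X,X'[r])_w .
\]
By Step~5 its determinant is $1-\chi_q(X_i,X_i)=-q$. Hence
$(-q)^m=\pm q^{cn}$ and $m=cn$. The last assertion of the theorem follows from
Corollary~\ref{c:Serre}. \qed

\subsection{Proof of Proposition~\ref{p:large}}\label{s:large}

By a theorem of Dlab and Ringel~\cite{DR}, based on a construction of
Auslander, $A\simeq e\Gamma e$ for an idempotent $e$ in a quasi-hereditary
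algebra $\Gamma$. The standard modules, suitably ordered, form a full
exceptional sequence $\Delta_1,\dots,\Delta_r$ in $\per\Gamma$. Represent
$\Gamma e\ten_AN$ by a bounded complex of finite dimensional bimodules, and
tensor it termwise with $e\Gamma$ over $A$, without deriving. This gives a
bounded complex $N_0$ of $\Gamma$-bimodules with $N_0e\simeq\Gamma e\ten_AN$.

Let $H$ be the path algebra of $1\to2$, with indecomposable projectives
$P_2\subset P_1$ and simple module $L=P_1/P_2$. Let $L'$ be the simple left
module at the vertex $2$. Then
\[
P_1\ten_HL'=0,\qquad P_2\ten_HL'=k,\qquad L\ten_HL'=k[1].
\]
Put
\[
\widetilde A=\Gamma\ten_kH,\qquad
\widetilde N=N_0\ten_k(L'\ten_kL)[-1],\qquad U=\Gamma e\ten_kL'.
\]
Then $\widetilde N\ten_{\widetilde A}U\simeq U\ten_AN$ in
$\cD(\widetilde A,A)$.

Let $\bE$ consist of the objects $\Delta_i\ten_kP_1$ followed by the objects
$\Delta_i\ten_kP_2$. This is a full exceptional sequence in
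$\per\widetilde A$. It satisfies (ii) of Theorem~\ref{t:main}, because
$-\ten\widetilde N$ kills its first half and $\Hom^*_H(P_2,L)=0$. That theorem
therefore gives a lift $R_\bX$ of $-\ten\widetilde N[1]$ over
$\widetilde\gL=\widetilde A\ltimes\widetilde N$.

The functor $\widetilde Q=Q(-)\ten_{\widetilde A}U$ satisfies the required
identity. It is essentially surjective, since it sends $F(Z\ten_kP_2)$ to $Ze$
for $Z\in\per\Gamma=\cD^b(\Gamma)$, and every bounded complex of finite
dimensional $A$-modules has the form $Ze$. \qed

\section{Discussion and Comparison}

\subsection{Scope}

By Corollary~\ref{c:Serre}, the exact replacement for triangularity in
\cite[Corollary~1.3]{L} is the existence of a full exceptional sequence. Over
an algebraically closed field this holds for all quasi-hereditary algebras.
These include the five dimensional algebra attached to $\mathfrak{sl}_2$,
whose projective modules are shown in \cite[\S2.2]{L} not to form an
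annihilating sequence. Finite global dimension alone is not enough.

\begin{example}\label{x:none}
Let $k$ be algebraically closed. Let $A$ be given by arrows $a,b:1\to2$ and
$c:2\to1$ with relations $ca=0=bc$, paths being composed from left to right.
This is one of the algebras of Happel~\cite{H2}, of dimension $8$ and global
dimension $3$. Here
\[
(\dim e_iAe_j)=\begin{pmatrix}2&3\\1&2\end{pmatrix},\qquad
(\dim e_iTe_j)=\begin{pmatrix}4&4\\4&4\end{pmatrix}.
\]
So $\chi(X,X)$ is divisible by $4$ for all $X\in\per T$, and there are no
spherical objects. By Theorem~\ref{t:powers}, no nonempty product of
reflection functors over $T$ descends to $A$.
\end{example}

\subsection{The conditions in Theorem~\ref{t:main}}

One might hope that, for every bimodule, all lifts with
$m=\rank K_0(\per A)$ factors come from exceptional sequences. This fails for
two independent reasons. We use the notation $H$, $P_i$, $L$ of
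Section~\ref{s:large}.

\begin{example}[A lift which is not strict]\label{x:strict}
Let $A=k\times k$ and $N=e_1Ne_2=k$, so that $\gL=H$. Take $X_1=P_2$ and
$X_2=L\oplus P_2$. Then $R_{X_1}$ kills $P_2$ and sends $P_1$ to $L$. Since
$\Hom^*(X_2,L)=k$, we have $R_{X_2}L=P_2[1]$. So the cohomology of
$W_\bX\ten_\gL A$ is the one dimensional bimodule $N$ in degree $-1$, and
$R_\bX$ is a lift. But $X_2$ is not induced from $A$, along any section,
because it is not a sum of shifts of projective modules.
\end{example}

\begin{example}[An annihilating sequence which is not exceptional]
Let $k=\mathbb C$. The blow-up of the plane in ten general points has a full
strong exceptional sequence of length $13$, so its derived category is
$\cD=\per\Gamma$ for a finite dimensional algebra $\Gamma$. Krah~\cite{Kr}
found in $\cD$ an exceptional sequence of length $13$ which is not full. Let
$\cL$ be the subcategory it generates, and let $\cK=\cL^\perp\neq0$. Inside
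$\per(\Gamma\ten_kH)$ consider
\[
\cB=\thick(\cL\ten P_1,\ \cK\ten P_2)\ \subset\
\cC=\thick(\cL\ten P_1,\ \cD\ten P_2).
\]
The category $\cC$ has a full exceptional sequence of length $26$. So it is
$\per A$ for a dg algebra $A$ with finite dimensional cohomology, and
$K_0(\cC)$ has rank $26$.

The functor $Z\mapsto Ze_2$ is fully faithful on the given generators of
$\cB$, so it is an equivalence $\cB\simeq\cD$. Let $\bE$ be a full exceptional
sequence of $\cB$ followed by one of $\cD\ten P_2$. It has length $26$. The
product of its first $13$ reflection functors is the projection of $\cC$ onto
$\cB^\perp\subset(\cL\ten P_1)^\perp=\cD\ten P_2$, and the product of the
remaining ones kills $\cD\ten P_2$. Thus $\bE$ is annihilating, and $R_\bE$ is
a strict lift for $N=0$. However, $\bE$ is not exceptional, since the
subcategories generated by its two halves both contain $\cK\ten P_2$.
\end{example}

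\subsection{The shift and higher powers}

Let $A$ be as in Theorem~\ref{t:powers}, and suppose that a nonempty product
of reflection functors descends to $\Psi=DA[s]$. Then either $s=1$ and the
product comes from a full exceptional sequence, or
$\nu^{c-1}\simeq[s-c]$ for some $c\geq2$. So the shift in
\cite[Corollary~1.3]{L} is the only possible one unless $A$ is fractionally
Calabi--Yau.

If $A$ has a full exceptional sequence, then concatenating $c$ such sequences
gives a lift of $(\nu[1])^c$. Hence every exponent in Theorem~\ref{t:powers}
occurs. For $c\geq2$ we have not classified the factorizations, and we do not
know whether their existence forces that of a full exceptional sequence.

\end{document}
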